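\documentclass[preprint,prd,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact Symmetry Protection of the TeV-Scale Left-Right Seesaw and Its Experimental Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all unbroken symmetries that keep the light neutrinos massless, while allowing heavy-light mixing, in a three-generation left-right type-I seesaw with massive charged leptons. None exists if $W_R$ couples to a pair of ordinary quarks. Otherwise the mass texture is unique: it conserves a charge $X$ equal to $1,2,3$ on the three lepton flavors, with two units carried by $W_R$. The smallest group that enforces it is $Z_7$. We construct a renormalizable TeV-scale model with one bidoublet in which the light neutrinos are massless to all orders for arbitrary mixing strength. We then extend it to a model with exact, spontaneously broken parity and no type-II contribution. Small $X$-breaking couplings reproduce the oscillation data in closed form, for normal ordering and any Dirac phase, and give a mass sum rule. Since $X$ forbids all $\mu\to e$ transitions, the mixing can reach the electroweak precision limit.
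\end{abstract}

\maketitle

\section{Introduction}

In the type-I seesaw~\cite{type1}, right-handed (RH) neutrinos $N$ with Majorana mass matrix $M_N$ and Dirac mass matrix $M_D$ give the light neutrinos the mass matrix
\begin{equation}
M_\nu\simeq -M_DM_N^{-1}M_D^{\sf T}.
\end{equation}
Left-right (L-R) models~\cite{LR} require these fields and relate $M_N$ to the breaking of $SU(2)_R$. For $M_N\sim$ TeV, however, the heavy-light mixing $\xi\simeq M_DM_N^{-1}$ is generically below $10^{-6}$. A larger value needs a cancellation in $M_\nu$. With the Standard Model (SM) gauge group, a conserved lepton number enforces this cancellation to all orders~\cite{KS,MPW}. The same works in L-R models with extra singlet fermions~\cite{inverse}. It fails with the minimal L-R lepton content, because each $N$ shares a doublet with a charged lepton.

Lee, Dev and Mohapatra~\cite{LDM} obtained $\xi\sim10^{-2}$ with a softly broken $Z_4\times Z_4\times Z_4$, using three leptonic bidoublets, a fourth for the quarks, and two triplets. They later replaced the quark bidoublet by a quark seesaw, which makes the symmetry breaking transmitted by quark loops finite~\cite{DLM}. Their construction has four limitations.
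\begin{enumerate}
\item[(i)] The electron is massless in the symmetry limit. As shown below, even in that limit no unbroken symmetry forbids neutrino masses.
\item[(ii)] Parity is given up at the TeV scale, to avoid the large type-II mass induced by the left-handed triplet~\cite{DGKO}.
\item[(iii)] The mixing drives $\mu\to e\gamma$. The best-fit branching ratio of Ref.~\cite{LDM}, $4.9\times10^{-13}$, exceeds the MEG~II limit of $1.5\times10^{-13}$~\cite{MEG}.
\item[(iv)] The fit of Ref.~\cite{LDM} conserves $C\!P$. The fit with complex couplings in Ref.~\cite{DLM} uses textures that are adjusted by hand.
\end{enumerate}
Lepton mass matrices for the minimal L-R model at the TeV scale have also been constructed directly~\cite{Lee}, and an approximate horizontal symmetry has been used to suppress the type-II term~\cite{KP}. We know of no earlier L-R type-I model in which an exact symmetry gives massless light neutrinos, massive charged fermions and nonzero $\xi$.

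In this paper we classify all such symmetries and use the result to remove (i)--(iv). The necessary ingredient is a $W_R$ that carries a conserved charge. That idea comes from the alternative L-R model~\cite{Ma} and the dark L-R model of Khalil, Lee and Ma~\cite{KLM}, whose scalar sector and down-quark assignment we borrow. In Ref.~\cite{KLM} the charge is flavor universal and serves to set $M_D=0$. We show that there is essentially one flavor-dependent choice that allows $M_D\neq0$ and still forbids $M_\nu$.

Section~\ref{sec2} sets up the symmetries of the L-R seesaw. Section~\ref{sec3} contains the classification and the models. Section~\ref{sec4} solves for the neutrino parameters. Sections~\ref{sec5}--\ref{sec8} treat lepton flavor violation (LFV), non-unitarity, neutrinoless double beta decay ($0\nu\beta\beta$) and collider signals. We conclude in Section~\ref{sec9}.

\section{The generic left-right seesaw and its symmetries}\label{sec2}

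The electroweak gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with $Q=I_{3L}+I_{3R}+(B-L)/2$. The only colorless fermions are the doublets $L_j=(\nu_j,\ell_j)_L^{\sf T}$ and $R_j=(N_j,\ell_j)_R^{\sf T}$, $j=1,2,3$. For now the scalar and quark sectors are arbitrary. In the basis $\{\nu_L^C,N_R\}$ the neutral mass matrix is
\begin{equation}
{\cal M}_\nu=\begin{pmatrix}M_L&M_D\\ M_D^{\sf T}&M_N\end{pmatrix},\qquad \det M_N\neq0 .
\end{equation}
We take the charged lepton mass matrix $M_\ell$ to be diagonal, with distinct nonnegative entries. The labels $(\ell_1,\ell_2,\ell_3)$ stand for $e,\mu,\tau$ in any order.

Consider a unitary internal symmetry of both the Lagrangian and the vacuum. It cannot exchange the two $SU(2)$ factors, since the vacuum distinguishes them. It cannot then reverse $B-L$, since there is no left-handed $SU(2)_L$ doublet fermion with $B-L=+1$. It therefore commutes with $Q$, and it acts on the leptons as a flavor rotation times rotations generated by $I_{3L}$ and $I_{3R}$. We remove the $I_{3L}$ rotation by an electromagnetic transformation, and call the resulting group $H$. Thus $W_L$ is neutral under $H$, and an element of $H$ acts as
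\begin{equation}
\nu_L\to A_L\nu_L,\quad \ell_L\to A_L\ell_L,\quad \ell_R\to A_R\ell_R,\quad N_R\to\omega^{-1}A_RN_R ,
\end{equation}
where $A_{L,R}$ are unitary and $\omega$ is the phase acquired by $W_R^-$.

Invariance of $M_\ell$ gives $A_LM_\ell=M_\ell A_R$. Both matrices then commute with $M_\ell^2$, so both are diagonal, and their entries agree for each massive lepton. Even a non-Abelian $H$ thus acts on the leptons through one-dimensional characters. We write characters additively and call them charges. Let $x_j$, $n_j$ and $w$ be the charges of $L_j$, $N_j$ and $W_R^-$. Then
\begin{equation}
x_j=n_j+w\qquad\text{whenever } m_{\ell_j}\neq0 .
\label{eq:shift}
\end{equation}
The entry $(M_D)_{ij}$ is allowed when $x_i=n_j$, and $(M_N)_{ij}$ when $n_i+n_j=0$.

We say that $H$ \emph{protects} the seesaw if it forbids every Majorana mass of the $\nu_j$:
\begin{equation}
x_i+x_j\neq0\qquad\text{for all } i,j .
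\label{eq:protect}
\end{equation}
The combination $M_L-M_DM_N^{-1}M_D^{\sf T}$ transforms as such a mass, so it then vanishes and ${\cal M}_\nu$ has rank three. The same holds for the loop-corrected mass matrix, which is also invariant under $H$. Three neutrinos are therefore massless to all orders in perturbation theory. Cancellations that do not follow from a symmetry of the full theory lie outside this definition.

\section{Large heavy-light mixing from an unbroken symmetry}\label{sec3}

\subsection{Classification}

We begin with an obstruction.

\medskip\noindent\emph{If $W_R$ mixes with $W_L$, or couples to a pair of ordinary quarks, no unbroken symmetry protects the seesaw. This remains true for $m_e=0$.}\medskip

Each ordinary quark is a nondegenerate Dirac mass eigenstate, so it has a definite charge. The six charges are equal, because $W_L$ is neutral and no CKM element vanishes. Either hypothesis therefore gives $w=0$. Next, the $\mu\tau$ block of $M_N$ cannot vanish, or $M_N$ would have rank at most two. Hence $n_i+n_j=0$ for some $i,j\in\{\mu,\tau\}$. Equation~(\ref{eq:shift}) turns this into $x_i+x_j=0$, which violates Eq.~(\ref{eq:protect}).

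This applies to the models of Refs.~\cite{LDM,DLM}. It accounts for the observation made there that $W_L$--$W_R$ mixing regenerates the small entries of the texture. Allowing $w\neq0$ leads to the following complete answer.

\medskip\noindent\emph{Let all three charged leptons be massive. Then $H$ protects the seesaw and allows $M_D\neq0$ if and only if the flavors can be labeled so that}
\begin{equation}
x=(q,\ 2q+z,\ 3q),\qquad n=(-q,\ z,\ q),\qquad w=2q,
\label{eq:charges}
\end{equation}
\emph{where the characters $q$ and $z$ obey}
\begin{equation}
2z=0,\qquad 4q\neq0,\qquad 6q\neq0,\qquad 5q\neq z .
\label{eq:cond}
\end{equation}
\emph{In every such case $M_L=0$ and}
\begin{equation}
M_D=\begin{pmatrix}0&0&m\\0&0&0\\0&0&0\end{pmatrix},\qquad
M_N=\begin{pmatrix}0&0&M_1\\0&M_2&0\\M_1&0&0\end{pmatrix}.
\label{eq:texture}
\end{equation}
\emph{The smallest group with such characters is $Z_7$.}\medskip

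To prove necessity, let $(M_D)_{ab}$ be allowed and put $q=x_a=n_b$. Protection requires $2q\neq0$. Since $\det M_N\neq0$, there is a permutation $\pi$ with $n_{\pi(i)}=-n_i$ for all $i$. In particular a second RH neutrino has charge $-q$. Summing over $i$ gives $2(n_1+n_2+n_3)=0$, so the charge $z$ of the third obeys $2z=0$. We may thus label the flavors so that
\begin{equation}
n=(-q,\,z,\,q),\qquad x=(w-q,\ w+z,\ w+q).
\end{equation}
One of the $x_a$ equals $q$, which leaves three cases.
\begin{itemize}
\item If $x_3=q$, then $w=0$ and $x_1+x_3=0$.
\item If $x_2=q$, then $x_1=-z$ and $2x_1=0$.
\item If $x_1=q$, then $w=2q$, which is Eq.~(\ref{eq:charges}).
\end{itemize}
The first two violate Eq.~(\ref{eq:protect}). In the third, the sums $x_i+x_j$ are $2q$, $3q+z$, $4q$, $5q+z$ and $6q$. Now $2q=0$ implies $4q=0$, and $3q+z=0$ implies $6q=0$. So all five sums are nonzero exactly when Eq.~(\ref{eq:cond}) holds.

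Conversely, assume Eqs.~(\ref{eq:charges}) and (\ref{eq:cond}). We have just seen that Eq.~(\ref{eq:protect}) holds. Moreover,
\begin{equation}
(x_i-n_j)=\begin{pmatrix}2q&q+z&0\\3q+z&2q&q+z\\4q&3q+z&2q\end{pmatrix},\qquad
(n_i+n_j)=\begin{pmatrix}-2q&z-q&0\\z-q&0&z+q\\0&z+q&2q\end{pmatrix}.
\end{equation}
Only the displayed zeros vanish, since $z\pm q=0$ would imply $2q=0$. This gives Eq.~(\ref{eq:texture}).

Finally, Eq.~(\ref{eq:cond}) excludes the orders $1,2,3,4,6$ for $q$. If $q$ has order 5, then $z\neq0$, and the two generate a group of order 10. A finite group has at least as many elements as one-dimensional characters, so $|H|\geq7$. The choice $H=Z_7$, $q=1$, $z=0$ attains the bound, which completes the proof.

Whatever $H$ is, the masses in Eq.~(\ref{eq:texture}) conserve the $U(1)$ charge
\begin{equation}
X(\nu_j)=X(\ell_j)=j,\qquad X(N_j)=j-2,\qquad X(W_R^-)=2 .
\end{equation}
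They can be made real by rephasing the doublets. The heavy states are a Majorana fermion $N_2$ of mass $M_2$ and a Dirac fermion $\Psi$ of mass $M_\Psi=(M_1^2+m^2)^{1/2}$. With $\tan\vartheta=m/M_1$,
\begin{equation}
\Psi_R=N_3,\qquad \Psi_L=\sin\vartheta\,\nu_1+\cos\vartheta\,N_1^C,\qquad
\nu_1'=\cos\vartheta\,\nu_1-\sin\vartheta\,N_1^C .
\label{eq:states}
\end{equation}
The states $\nu_1',\nu_2,\nu_3$ are massless for every $\vartheta$. Note that exact protection confines the mixing to a single flavor. No such restriction arises with the SM gauge group.

\subsection{A model with one bidoublet}\label{sec:model}

We now realize $X$ in a complete theory. Table~\ref{tab1} lists the fields and their charges under a global $U(1)_S$. As in Ref.~\cite{DLM}, the quark masses come from doublets $\chi_{L,R}$ and three generations of vector-like singlet quarks $U,D$~\cite{qseesaw}.

\begin{table}[t]
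\begin{center}
\begin{tabular}{c|c|c|c|c}\hline\hline
Field & $(SU(2)_L,SU(2)_R,B-L)$ & $S$ & $A$ & $K$\\ \hline
$L_j$ & $(2,1,-1)$ & $j$ & $j-1$ & 3\\
$R_j$ & $(1,2,-1)$ & $j-1$ & $j-2$ & 3\\
$Q_L$ & $(2,1,1/3)$ & 0 & 0 & 1\\
$Q_R$ & $(1,2,1/3)$ & 1 & 0 & 1\\
$U_L,\ U_R$ & $(1,1,4/3)$ & $0,\ 0$ & 0 & 0\\
$D_L,\ D_R$ & $(1,1,-2/3)$ & $2,\ 0$ & 0 & 2\\ \hline
$\phi$ & $(2,2,0)$ & 1 & 1 & 0\\
$\Delta_R$ & $(1,3,2)$ & $-2$ & 0 & $-6$\\
$\chi_L$ & $(2,1,1)$ & 0 & 0 & $-1$\\
$\chi_R$ & $(1,2,1)$ & $-1$ & 0 & $-1$\\ \hline
$\sigma$ & $(1,1,0)$ & 0 & 0 & 4\\ \hline\hline
\end{tabular}
\end{center}
\caption{Fields and charges. The real singlet $\sigma$ and the charge $K$ are used only in Section~\ref{sec:parity}.}\label{tab1}
\end{table}

With $\tilde\phi=\tau_2\phi^*\tau_2$ and $\tilde\chi=i\tau_2\chi^*$, the Yukawa Lagrangian is
\begin{align}
-{\cal L}_Y={}&\sum_j y_j\bar L_j\phi R_j+h\,\bar L_1\tilde\phi R_3+f_1R_1R_3\Delta_R+\tfrac12f_2R_2R_2\Delta_R\nonumber\\
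&+\bar Q_LY_u\tilde\chi_LU_R+\bar Q_RY_u'\tilde\chi_RU_L+\bar U_LM_UU_R\nonumber\\
&+\bar Q_LY_d\chi_LD_R+\bar Q_RY_d'\chi_RD_L+{\rm h.c.}
\label{eq:yuk}
\end{align}
The first line contains every lepton coupling allowed by $S$. We need the vacuum expectation values (vevs)
\begin{equation}
\langle\phi\rangle=\begin{pmatrix}0&0\\0&\kappa\end{pmatrix},\qquad
\langle\Delta_R\rangle=\begin{pmatrix}0&0\\v_R&0\end{pmatrix},\qquad
\langle\chi_{L,R}\rangle=\begin{pmatrix}0\\u_{L,R}\end{pmatrix},
\label{eq:vev}
\end{equation}
with $\kappa^2+u_L^2\simeq(174~{\rm GeV})^2$. They preserve
\begin{equation}
X=S-2I_{3R}.
\end{equation}
To see that this vacuum exists, take the $S$-invariant potential
\begin{align}
V={}&\lambda_1(\chi_L^\dagger\chi_L-u_L^2)^2+\lambda_2(\chi_R^\dagger\chi_R-u_R^2)^2\nonumber\\
&+M_\phi^2\Big\|\phi-\frac{\kappa}{u_Lu_R}\chi_L\chi_R^\dagger\Big\|^2
+M_\Delta^2\Big\|\Delta_R-\frac{v_R}{u_R^2}\chi_R\tilde\chi_R^\dagger\Big\|^2 ,
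\label{eq:V}
\end{align}
where $\|Z\|^2={\rm Tr}\,Z^\dagger Z$. It is a sum of squares. The first two fix the norms of the doublets, and the last two then fix $\phi$ and $\Delta_R$. The global minima therefore form a single gauge orbit, that of Eq.~(\ref{eq:vev}).

A massless fluctuation must leave the argument of each square unchanged to first order, so it is tangent to this orbit. Every physical scalar is thus massive, and there is no Majoron. Fields with $X\neq0$ cannot have tadpoles. Hence $X$ stays unbroken under all sufficiently small $S$-invariant changes of $V$, including loop corrections.\footnote{$S$ has no QCD anomaly. We neglect the exponentially small weak instanton effects.}

The lepton masses have the form of Eq.~(\ref{eq:texture}), with
\begin{equation}
m_{\ell_j}=y_j\kappa,\qquad m=h\kappa,\qquad M_{1,2}=f_{1,2}\,v_R .
\end{equation}
The ordinary quarks have $M_u\simeq-u_Lu_RY_uM_U^{-1}Y_u'^\dagger$ and $M_d=u_LY_d$, which accommodate any masses and CKM matrix. The lower components of $Q_R$ pair with $D_L$ to form heavy quarks with $X=2$ and mass matrix $u_RY_d'$. Thus every charged fermion is massive, $\vartheta$ is free, and three neutrinos are massless to all orders.

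Two features of the model should be noted.
\begin{itemize}
\item The coupling $\bar Q_L\tilde\phi Q_R$ conserves $S$, but it is forbidden by the charge $A$ of Table~\ref{tab1}. This charge is broken only softly, by the term $\mu\,\chi_L^\dagger\phi\chi_R$ contained in Eq.~(\ref{eq:V}).
\item The mass $M_\phi$ can be of order $u_R$ with perturbative quartic couplings. The sub-TeV leptophilic Higgs bosons required in Ref.~\cite{LDM} are not needed.
\end{itemize}

\subsection{Exact parity without a type-II contribution}\label{sec:parity}

The protection survives when parity is imposed on the TeV-scale Lagrangian. First introduce a real singlet $\sigma$ and replace the last term of Eq.~(\ref{eq:V}) by
\begin{equation}
\lambda_3(\sigma^2-v_\sigma^2)^2+\lambda_4\Big\|\sigma\Delta_R-\frac{v_\sigma v_R}{u_R^2}\chi_R\tilde\chi_R^\dagger\Big\|^2 .
\end{equation}
The minimum is again Eq.~(\ref{eq:vev}), with $\langle\sigma\rangle=v_\sigma$, up to a common sign of $\sigma$ and $\Delta_R$. All physical scalars are still massive. Every term of ${\cal L}_Y$ and $V$ now conserves the charge $K$ of Table~\ref{tab1} modulo 8.

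Set $g_L=g_R$ and define parity by
\begin{equation}
P:\quad L_j\leftrightarrow R_{4-j},\quad Q_L\leftrightarrow Q_R,\quad U_L\leftrightarrow U_R,\quad D_L\leftrightarrow D_R,\quad \Phi\leftrightarrow\Phi^P .
\end{equation}
Here $\Phi=(\phi,\Delta_R,\chi_L,\chi_R,\sigma)$, and $\Phi^P$ is a second set of scalars with the two $SU(2)$ representations interchanged. In particular $\Delta_R^P=\Delta_L$. No fermions are added. The parity-invariant theory has Yukawa terms ${\cal L}_Y+{\cal L}_Y^P$ and potential
\begin{equation}
V_{\rm tot}=V(\Phi)+V(\Phi^P)+\lambda\|\Phi\|^2\|\Phi^P\|^2,\qquad
\lambda>2\bar\lambda,
\end{equation}
where $\bar\lambda=\max(\lambda_1,\lambda_2,\lambda_3)$ and $\|\Phi\|^2$ is the sum of the squared norms of the five fields. The last term is the usual device for breaking parity spontaneously~\cite{LR}.

It is not automatic that the mirror terms respect $S$. However, Table~\ref{tab1} shows that every fermion $F$ satisfies
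\begin{equation}
S(F^P)=K(F)-S(F).
\label{eq:mirror}
\end{equation}
We use the same equation to define $S$ on the mirror scalars. Any term ${\cal O}$ of ${\cal L}_Y$ or $V$ then has $S({\cal O}^P)=K({\cal O})-S({\cal O})=0$ modulo 8. So $S$ survives as an exact $Z_8$ symmetry.

To find the vacuum, let $r_k=(\chi_L^\dagger\chi_L,\chi_R^\dagger\chi_R,\sigma^2)$, let $r_k^P$ be the mirror quantities, and let $c_k=(u_L^2,u_R^2,v_\sigma^2)$. We have $V(\Phi)\geq\sum_k\lambda_k(r_k-c_k)^2$ and $V(0)=\sum_k\lambda_kc_k^2$. The identity
\begin{equation}
(r-c)^2+(r^P-c)^2=c^2+(r+r^P-c)^2-2rr^P
\end{equation}
then gives
\begin{equation}
V_{\rm tot}\geq V(0)+(\lambda-2\bar\lambda)\|\Phi\|^2\|\Phi^P\|^2 .
\end{equation}
The global minimum $V(0)$ is reached exactly when one set of scalars vanishes and the other minimizes $V$. Choose $\langle\Phi^P\rangle=0$. The mirror scalars are massive, because $\lambda\|\langle\Phi\rangle\|^2>2\lambda_kc_k$ for each $k$.

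The tree-level fermion masses are those of Section~\ref{sec:model}, and $X$ is unbroken modulo 8. This $Z_8$ satisfies Eq.~(\ref{eq:cond}) with $q=1$ and $z=0$. Equation~(\ref{eq:mirror}) also gives $X(\Delta_L)=4$ modulo 8. Therefore
\begin{equation}
\langle\Delta_L\rangle=0\quad\text{and}\quad M_\nu=0\quad\text{to all orders},
\end{equation}
with no scale above that of $SU(2)_R$ breaking. Loops can induce vevs for the $X$-neutral mirror fields, but these only renormalize masses that $X$ already allows.

\subsection{Coupling $W_R$ to the light quarks}\label{sec:M0}

Production of $W_R$ from $u\bar d$ must break $X$, by the obstruction above. The breaking can be made soft. In the model of Section~\ref{sec:model}, take the up sector and $Y_d'$ to be diagonal and $Y_d=V_{\rm CKM}\,{\rm diag}(y_d,y_s,y_b)$. Add a mass $M_0\bar D_{L1}D_{R1}$ for the first generation. The light $d_R$ then has a component
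\begin{equation}
s_d\simeq\frac{M_0}{[M_0^2+(Y'_{d,11}u_R)^2]^{1/2}}
\end{equation}
in $Q_R$. For $M_{U,11}\gg Y'_{u,11}u_R$ the $W_Rud$ coupling is $g_Rs_d$, and $s_d$ can be of order one.

The resulting violation of $X$ in the lepton and scalar sectors is finite to all orders. This extends the two-loop observation of Ref.~\cite{DLM}. In a mass-independent scheme, the counterterm of an operator of dimension $d$ is a polynomial of dimension $4-d$ in the mass parameters. If the operator violates $S$, the polynomial must contain $M_0$, so $d\leq3$. Apart from $\bar D_LD_R$, the only such gauge-invariant operators are $\chi_L^\dagger\tilde\phi\chi_R$ and ${\rm Tr}\,\phi^\dagger\tilde\phi$. They violate $A$ by one and two units, so their coefficients need the factors $\mu M_0$ and $\mu^2M_0$. These have dimensions 2 and 3, whereas only 1 and 2 are available.

The finite effect is also small, because $X$ is restored at $y_d=0$ by assigning $S(D_{R1})=2$. At first order in $y_d$ it carries two units of $X$, so it contributes only to $(M_\nu)_{11}$. A dimensional estimate of the two-loop graphs, which we have not computed, is
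\begin{equation}
|\delta(M_\nu)_{11}|\sim\frac{3\,m_dm_t|V_{td}|}{(16\pi^2)^2u_L^2}\,m_{\ell_1}\sin\vartheta\lesssim10^{-3}~{\rm eV}.
\end{equation}
The results below do not depend on this estimate, since $(M_\nu)_{11}$ is a free parameter of the fit and does not enter the sum rule.

\section{Neutrino mass fits in closed form}\label{sec4}

To generate neutrino masses we add small $X$-violating couplings $\bar L_i\tilde\phi R_j$, together with their mirror images if parity is imposed. We take
\begin{equation}
M_D=\begin{pmatrix}\delta_1&0&m\\ \delta_2&\epsilon_2&0\\ \delta_3&\epsilon_3&0\end{pmatrix}.
\label{eq:MD}
\end{equation}
The entry $\delta_j$ carries $j+1$ units of $X$, and $\epsilon_j$ carries $j$ units. Their size is an input. It is natural in the sense of 't~Hooft~\cite{tHooft}, since for $M_0=0$ every $X$-violating correction vanishes with them. In contrast to Ref.~\cite{LDM}, they play no part in the electron mass.

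Insert Eq.~(\ref{eq:states}) in the $\delta_j$ terms and integrate out $N_2$. At tree level, to leading order in the small entries and for any $\vartheta$,
\begin{equation}
M_\nu=-\begin{pmatrix}
\delta_1\sin2\vartheta&\delta_2\sin\vartheta&\delta_3\sin\vartheta\\
\delta_2\sin\vartheta&\epsilon_2^2/M_2&\epsilon_2\epsilon_3/M_2\\
\delta_3\sin\vartheta&\epsilon_2\epsilon_3/M_2&\epsilon_3^2/M_2
\end{pmatrix}.
\end{equation}
A complex symmetric matrix has this form if and only if
\begin{equation}
(M_\nu)_{22}(M_\nu)_{33}=(M_\nu)_{23}^2 .
\label{eq:minor}
\end{equation}
For any $M_2$ and any $0<\vartheta<\pi/2$, the parameters are then
\begin{equation}
\delta_1=-\frac{(M_\nu)_{11}}{\sin2\vartheta},\qquad
\delta_j=-\frac{(M_\nu)_{1j}}{\sin\vartheta},\qquad
\epsilon_j^2=-M_2(M_\nu)_{jj}\qquad(j=2,3),
\label{eq:fit}
\end{equation}
with the relative sign of $\epsilon_2$ and $\epsilon_3$ fixed by $(M_\nu)_{23}$.

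Write $M_\nu={\cal U}\,{\rm diag}(m_1,m_2,m_3)\,{\cal U}^{\sf T}$, with the Majorana phases included in ${\cal U}$. Let $\alpha$ denote the flavor $\ell_1$. Equation~(\ref{eq:minor}) says that the $\alpha\alpha$ cofactor of $M_\nu$ vanishes:
\begin{equation}
m_2m_3\,{\cal U}_{\alpha1}^2+m_1m_3\,{\cal U}_{\alpha2}^2+m_1m_2\,{\cal U}_{\alpha3}^2=0 .
\label{eq:sum}
\end{equation}
This relation has been studied as a texture ansatz~\cite{minor}. It is also the single-flavor case of a known correlation in the three-singlet seesaw~\cite{FM}. Here the single-flavor case is forced by the symmetry.

Let $k$ label the lightest neutrino and assume ${\cal U}_{\alpha k}\neq0$.

\medskip\noindent\emph{For given mixing angles, Dirac phase and mass-squared differences, a fit exists if and only if $|{\cal U}_{\alpha k}|^2<1/2$.}\medskip

Indeed, Eq.~(\ref{eq:sum}) excludes $m_k=0$. For $m_k>0$, the Majorana phases can solve it exactly when the three lengths $|{\cal U}_{\alpha i}|^2/m_i$ form a triangle. This requires
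\begin{equation}
F(m_k)\equiv|{\cal U}_{\alpha k}|^2-\sum_{i\neq k}|{\cal U}_{\alpha i}|^2\frac{m_k}{m_i}\leq0 .
\end{equation}
At fixed mass-squared differences, $F$ decreases strictly from $|{\cal U}_{\alpha k}|^2$ towards $2|{\cal U}_{\alpha k}|^2-1$. It has a zero precisely when $|{\cal U}_{\alpha k}|^2<1/2$. At that zero one length is the sum of the other two, so the triangle closes. The zero is also the smallest allowed value of $m_k$.

For normal ordering and $\alpha=\mu$ or $\tau$, the measured angles give $0<|{\cal U}_{\alpha1}|^2\leq1-|{\cal U}_{e1}|^2\simeq0.32$. A fit therefore exists for every Dirac phase. The choice $\alpha=e$ requires inverted ordering.

As an illustration, take the following values, close to the global fit of Ref.~\cite{nufit}:
\begin{gather}
\sin^2\theta_{12}=0.308,\quad\sin^2\theta_{23}=0.470,\quad\sin^2\theta_{13}=0.0222,\quad\delta_{C\!P}=212^\circ,\nonumber\\
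\Delta m_{21}^2=7.5\times10^{-5}~{\rm eV}^2,\qquad\Delta m_{31}^2=2.51\times10^{-3}~{\rm eV}^2 .
\end{gather}
Then $|{\cal U}_{\mu i}|^2=(0.112,0.428,0.460)$ and $|{\cal U}_{\tau i}|^2=(0.211,0.271,0.518)$. For $\alpha=\mu$ the triangle inequalities give $m_1=2.0$--$3.0$ meV, or else $m_1\gtrsim45$ meV. For $\alpha=\tau$ they require $m_1\geq5.8$ meV. Table~\ref{tab2} evaluates Eq.~(\ref{eq:fit}) at the lowest allowed mass for $\alpha=\mu$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c}\hline\hline
Quantity & Value\\ \hline
$m_1,\ m_2,\ m_3$ & $1.96,\ 8.88,\ 50.1$ meV\\
$|(M_\nu)_{\mu\mu}|,\ |(M_\nu)_{\mu e}|,\ |(M_\nu)_{\mu\tau}|$ & $26.6,\ 2.67,\ 21.8$ meV\\
$|(M_\nu)_{ee}|,\ |(M_\nu)_{e\tau}|,\ |(M_\nu)_{\tau\tau}|$ & $2.46,\ 8.30,\ 28.0$ meV\\ \hline
$m$ & 15 GeV\\
$|\delta_1|,\ |\delta_2|,\ |\delta_3|$ & $0.89,\ 0.18,\ 1.45$ eV\\
$|\epsilon_2|,\ |\epsilon_3|$ & $50,\ 167$ keV\\ \hline\hline
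\end{tabular}
\end{center}
\caption{A $C\!P$-violating solution with $(\ell_1,\ell_2,\ell_3)=(\mu,e,\tau)$, $\sin\vartheta=0.015$ and $M_\Psi=M_2=1$ TeV. The Majorana phases are fixed by ${\cal U}_{\mu1}^2<0$ and ${\cal U}_{\mu2}^2,\,{\cal U}_{\mu3}^2>0$. The solution does not depend on $v_R$.}\label{tab2}
\end{table}

For $\kappa=50$ GeV this solution has $h=0.3$ and $|\epsilon_3|/\kappa\simeq3\times10^{-6}$. The hierarchy $\delta\ll\epsilon$ is guarded by the transformation $R_2\to-R_2$, which only $\epsilon_j$ and $y_2$ violate. Any correction to $\delta_i$ that is linear in $\epsilon_j$ therefore costs a loop factor and a factor $y_2\simeq10^{-5}$.

\section{Consequences for lepton flavor violation}\label{sec5}

\subsection{$\mu\to e$ transitions}

Consider a process among SM particles that conserves both total lepton number and $X$. The changes $k_j$ in the three flavor numbers obey $k_1+k_2+k_3=0$ and $k_1+2k_2+3k_3=0$, so
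\begin{equation}
(k_1,k_2,k_3)\propto(1,-2,1).
\label{eq:sel}
\end{equation}
Hence $\ell_i\to\ell_j\gamma$, $\mu\to3e$ and $\mu\to e$ conversion vanish to all orders in the symmetry limit. This holds for any $\vartheta$ and any gauge boson and scalar masses. These processes change $X$ by one or two units, so $Z_7$ and $Z_8$ forbid them too.

Now include the breaking terms, and let $\ell_2=e$ or $\mu$. Only $\delta_2$ and $\epsilon_3$ violate the parity $(L_2,R_2)\to-(L_2,R_2)$, so every $\mu\to e$ amplitude contains one of them. They carry three units of $X$ while the transition needs one, so a second breaking insertion is also required. For $M_0=0$ the rates are thus of fourth order in couplings no larger than a few times $10^{-6}$. They place no limit on $\vartheta$.

\subsection{Three-body $\tau$ decay}

Equation~(\ref{eq:sel}) permits $\tau^-\to e^-e^-\mu^+$ if $\ell_2=e$, and $\tau^-\to\mu^-\mu^-e^+$ if $\ell_2=\mu$. These modes are familiar from lepton triality~\cite{triality}, which allows both at once. The charge $X$ allows at most one. Exchange of $\Delta_R^{++}$, followed by a Fierz transformation, gives
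\begin{equation}
{\cal L}_{\rm eff}=\frac{f_1f_2}{4M_{\Delta}^2}(\bar\ell_{2R}\gamma^\mu\ell_{1R})(\bar\ell_{2R}\gamma_\mu\ell_{3R})+{\rm h.c.}
\end{equation}
We normalize to the Fermi interaction and include a factor of two for the identical leptons. Neglecting final-state masses,
\begin{equation}
{\rm BR}=\frac{(f_1f_2)^2}{64G_F^2M_\Delta^4}\,{\rm BR}(\tau\to e\nu\bar\nu)
\simeq1.3\times10^{-10}\left(\frac{f_1f_2}{0.01}\right)^2\left(\frac{2~{\rm TeV}}{M_\Delta}\right)^4 .
\end{equation}
The reference couplings correspond to Table~\ref{tab2} with $v_R=10$ TeV. The Belle limit ${\rm BR}(\tau^-\to e^-e^-\mu^+)<1.5\times10^{-8}$~\cite{Belle} then requires only $M_\Delta\gtrsim0.6$ TeV. With parity, $\Delta_L^{++}$ adds a term of the same form to the rate.

\section{Non-unitarity of the lepton mixing matrix}\label{sec6}

By Eq.~(\ref{eq:states}), the light neutrinos couple to $W_L$ through ${\cal N}={\rm diag}(\cos\vartheta,1,1)\,{\cal U}$, up to terms that vanish with $\delta_j$ and $\epsilon_j$. Therefore
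\begin{equation}
1-{\cal N}{\cal N}^\dagger={\rm diag}(\sin^2\vartheta,0,0).
\end{equation}
Only flavor-conserving observables constrain this matrix. If $Z$--$Z'$ mixing is neglected, the general seesaw fit of Ref.~\cite{Blennow} allows roughly $\sin\vartheta\lesssim0.017$ for $\ell_1=\mu$ and $\sin\vartheta\lesssim0.04$ for $\ell_1=\tau$.

Equation~(\ref{eq:fit}) provides solutions all the way up to these limits. The best fit of Ref.~\cite{LDM} has $\sum_i|\xi_{\mu i}|^2=1.9\times10^{-5}$ and $\sum_i|\xi_{\tau i}|^2=2.4\times10^{-4}$. Table~\ref{tab2} exceeds the first value by a factor of about 12. The choice $\ell_1=\tau$ can exceed the second by a factor of about 6.

\section{Neutrinoless double beta decay}\label{sec7}

This decay changes $X$ by $2X(e)$. For $M_0=0$ it is forbidden in the symmetry limit. Once Eq.~(\ref{eq:MD}) is included it proceeds by light neutrino exchange, with an effective mass of 2.5 meV for Table~\ref{tab2}.

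For $M_0\neq0$, each $W_Rud$ vertex supplies two units of $X$, and a tree graph has at most two such vertices. With $g_L=g_R$, the graphs that survive at $\delta_j=\epsilon_j=0$ are as follows. We use the amplitudes and limits quoted in Ref.~\cite{LDM}, and $M_{W_R}=7$ TeV.
\begin{itemize}
\item If $\ell_1=e$, the graph with one $W_R$ gives $|\eta_\lambda|\simeq s_d\sin\vartheta\,(M_{W_L}/M_{W_R})^2$. The limit $5.7\times10^{-7}$ then requires $s_d\sin\vartheta\lesssim4\times10^{-3}$.
\item If $\ell_2=e$, two $W_R$ bosons are needed, and the amplitude is independent of $\vartheta$. Exchange of $N_2$ gives $|\eta^R_{\nu_R}|=s_d^2(m_p/M_2)(M_{W_L}/M_{W_R})^4$. This is below $2\times10^{-11}$ for $M_2=1$ TeV, against a limit of $7\times10^{-9}$. Triplet exchange is of relative order $M_2^2/M_\Delta^2$.
\item If $\ell_3=e$, no tree graph survives.
\end{itemize}
The $W_L$--$W_R$ mixing graph that dominates in Ref.~\cite{LDM} is absent at tree level. Large muon or tau mixing is therefore compatible with an unsuppressed $W_Rud$ coupling.

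\section{Collider signals}\label{sec8}

For $M_0=0$, the $W_R$ is produced in pairs or together with a heavy quark. For $s_d\sim1$ it is produced resonantly, as in the Keung--Senjanovi\'c process~\cite{KeS}. Its leptonic couplings follow from Eq.~(\ref{eq:states}):
\begin{equation}
\frac{g_R}{\sqrt2}W_{R\mu}^-\Big[\bar\ell_1\gamma^\mu P_R\big(\cos\vartheta\,\Psi^C-\sin\vartheta\,\nu_1'^{\,C}\big)+\bar\ell_2\gamma^\mu P_RN_2+\bar\ell_3\gamma^\mu P_R\Psi\Big]+{\rm h.c.}
\end{equation}
The mixing allows $\Psi\to\ell_1^-W_L^+$ and $\bar\Psi\to\ell_1^+W_L^-$, with equal rates. The mixed channel of Ref.~\cite{CDM} thus has two final states,
\begin{equation}
W_R^+\to\ell_1^+\bar\Psi\to\ell_1^+\ell_1^+W_L^-,\qquad
W_R^+\to\ell_3^+\Psi\to\ell_3^+\ell_1^-W_L^+ .
\end{equation}
For an on-shell $\Psi$ and negligible charged lepton masses, their tree-level rates obey
\begin{equation}
\frac{\Gamma(W_R^+\to\ell_1^+\ell_1^+W_L^-)}{\Gamma(W_R^+\to\ell_3^+\ell_1^-W_L^+)}=\cos^2\vartheta .
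\end{equation}
Both decays conserve $X$. The like-sign signal is therefore unsuppressed, although $\Psi$ is a Dirac particle. For Table~\ref{tab2}, this channel yields $\mu^\pm\mu^\pm jj$ and $\tau^\pm\mu^\mp jj$ in nearly equal numbers. The texture of Ref.~\cite{LDM} leads mainly to $e^\pm\mu^\pm jj$ instead.

\section{Conclusion}\label{sec9}

We have determined when an unbroken symmetry can protect a three-generation L-R type-I seesaw with nonzero heavy-light mixing. The $W_R$ must carry a conserved charge, the texture must be that of Eq.~(\ref{eq:texture}), and the group must have at least seven elements. A model with one bidoublet realizes this texture with all charged fermions massive. Its parity-invariant extension keeps both $M_\nu$ and $\langle\Delta_L\rangle$ zero to all orders.

The models use vector-like quarks, and the small couplings that generate neutrino masses are protected but not explained. They fit normally ordered oscillation data for any Dirac phase, and their mixing is not limited by $\mu\to e$ searches. They can be tested through the sum rule in Eq.~(\ref{eq:sum}), non-unitarity in a single flavor, one flavor-violating $\tau$ decay, and the dilepton pattern in $W_R$ decays.

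\end{document}
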